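\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[lemma]{Problem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cfn}{\mathrel{\sim_{\mathfrak n}}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathbf{0}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\fix}{fix}

\title{A Characterization of the Inverse Monoids\\ of Partial Inner Automorphisms of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

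\begin{document}

\maketitle

\begin{abstract}
We determine which inverse monoids occur as the partial inner automorphism monoid $\Inn(S)$ of a semigroup $S$: they are exactly the central quotients of inverse monoids with binary meets. For a finite inverse monoid, it is decidable whether it occurs, and also whether it occurs with $S$ finite. These two questions can have different answers.

We also prove a semigroup analogue of the theorems of Schupp and Pettet, characterizing partial inner automorphisms and natural conjugacy by an extension property. Finally, we show that $\Inn(S)$ need not be residually finite when $S$ is finitely generated and residually finite.

\vskip 2mm

\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M10, 20M15, 20M18, 20M50.
\end{abstract}

\section{Introduction}

A group is \emph{capable} if it is isomorphic to the inner automorphism group $G/Z(G)$ of some group $G$. The question of which groups are capable goes back to R.~Baer \cite{Baer}. When the capable group is finite, $G$ can be taken finite as well \cite{Isaacs}. A companion question asks for a description of inner automorphisms that does not mention conjugation. P.~E.~Schupp \cite{Schupp} proved that an automorphism of a group is inner if and only if it extends to every larger group, and M.~R.~Pettet \cite{Pettet} proved the same within the class of finite groups. G.~M.~Bergman \cite{Bergman} studied a variant in which the extensions must be functorial; for monoids, that variant was treated by P.~Hofstra, J.~Parker and P.~Scott \cite{HPS}. Recently F.~Fournier-Facio \cite{FF} strengthened Schupp's theorem so as to cover endomorphisms.

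For semigroups one works with \emph{partial automorphisms}, that is, isomorphisms between subsemigroups. The inverse monoids that consist of all partial automorphisms of a structure were characterized by O.~I.~Domanov \cite{Domanov} for universal algebras, and by R.~Jajcay, T.~Jajcayov\'a, N.~Szak\'acs and M.~B.~Szendrei \cite{JJSS} for graphs. Partial \emph{inner} automorphisms of inverse semigroups go back to G.~B.~Preston \cite{Preston}; see also \cite{KS}. They were defined for arbitrary semigroups by J.~Ara\'ujo, W.~Bentz, M.~Kinyon, J.~Konieczny, A.~Malheiro and V.~Mercier \cite{ABKKMM}, as follows. For a semigroup $S$ and $p,g,h\in S^1$, put
\begin{equation}\label{Eq:def}
D_p=\{a\in S: pa=a=ap\}\qquad\text{and}\qquad \phi_{g,h}:D_{gh}\to D_{hg};\ a\mapsto hag\,.
\end{equation}
The maps $\phi_{g,h}$ are partial automorphisms, and they generate an inverse monoid $\Inn(S)$. Its orbits are the classes of Konieczny's \emph{natural conjugacy} $\cfn$ \cite{Ko18}. In \cite{ABKKMM}, $\Inn(S)$ is computed for completely simple semigroups, for full transformation monoids, and for endomorphism monoids of finite $G$-sets with $G$ finite abelian.

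Here we answer both of the opening questions for partial inner automorphisms of arbitrary semigroups. Our main result is Theorem~\ref{Thm:main}:
\begin{quote}
\emph{An inverse monoid is isomorphic to $\Inn(S)$ for some semigroup $S$ if and only if it is the quotient, by a central congruence, of an inverse monoid in which any two elements have a meet.}
\end{quote}
Inverse monoids with meets are the inverse algebras of J.~Leech \cite{Leech}, and central congruences of inverse semigroups were described by M.~Kinyon and D.~Stanovsk\'y \cite{KS}. The theorem shows, for instance, that every group with a zero adjoined occurs, while a certain Clifford monoid with zero of order $9$ does not. For finite inverse monoids we make the criterion effective. We also show that, in contrast with groups, a finite inverse monoid may occur for an infinite semigroup and for no finite one.

The answer to the second question is Corollary~\ref{Cor:extension}: a partial automorphism is a restriction of a partial inner automorphism precisely when, for suitable $p$ and $q$, it extends to an isomorphism between the sets $D_p$ and $D_q$ of every larger semigroup. No functoriality is assumed. In particular, the theorems of Schupp and Pettet hold for monoids. This gives monoids a natural outer automorphism group, as requested in \cite[Problem~7.1]{ABKKMM}.

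In \S\ref{Sec:prelim}, we collect the facts we need about meets and central extensions. In \S\ref{Sec:conj}, we construct a canonical central extension of $\Inn(S)$ that has meets. In \S\ref{Sec:realize}, we show that every such extension comes from a semigroup, and deduce the main theorem. Finite inverse monoids are treated in \S\ref{Sec:finite}, and the extension property in \S\ref{Sec:extension}. In \S\ref{Sec:rf}, we answer in the negative the question on residual finiteness posed in \cite[Problem~7.3]{ABKKMM}. Some remaining questions are listed in \S\ref{Sec:problems}.

\section{Preliminaries}
\label{Sec:prelim}

Semigroups are nonempty, and mappings are composed from left to right. We put $S^1=S$ when $S$ is a monoid, and adjoin an identity otherwise. The set called $D_{g,h}$ in \cite{ABKKMM} is our $D_{gh}$. From that paper we need only the following.

\begin{prop}[{\cite[Thm.~3.2, Prop.~3.6]{ABKKMM}}]\label{Prp:basic}
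Let $S$ be a semigroup and let $g,h,g',h'\in S^1$. Then:
\begin{enumerate}
\item[\textup{(1)}] $\phi_{g,h}$ is an isomorphism of $D_{gh}$ onto $D_{hg}$, with inverse $\phi_{h,g}$;
\item[\textup{(2)}] $\phi_{g,h}\phi_{g',h'}\subseteq\phi_{gg',h'h}$.
\end{enumerate}
\end{prop}

Note also that if $a\in D_{gh}$ and $b=hag$, then $ag=gb$.

Our reference for inverse semigroups is \cite{Lawson}. For an inverse monoid $P$, we write $E(P)$ for the semilattice of idempotents, $\le$ for the natural partial order, $H_e$ for the maximal subgroup at $e\in E(P)$, and $s^+$ for $ss\inv$. For $e\in E(P)$, the conditions $e\le s$, $es=e$ and $se=e$ are equivalent.

We say that $P$ \emph{has meets} if any two elements have a greatest lower bound in $(P,\le)$. By \cite{Leech}, this holds if and only if for every $s\in P$ there is a greatest idempotent below $s$. We denote that idempotent by $\fix(s)$. In the next two lemmas, joins are taken in $E(P)$.

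\begin{lemma}\label{Lem:join}
Let $P$ be an inverse monoid with meets, and let $J\subseteq E(P)$ have a join $j$. If $x\in H_j$ and $e\le x$ for all $e\in J$, then $x=j$. Moreover, if $E(P)$ has a least element, then that element is a zero of $P$.
\end{lemma}
\begin{proof}
We have $j\le\fix(x)\le x$, so $x=jx=j$. A least idempotent lies below $\fix(s)$, and hence below $s$, for every $s\in P$.
\end{proof}

\begin{lemma}\label{Lem:count}
Let $P$ be an inverse monoid with $E(P)$ finite, let $x\in P$, and let $J\subseteq E(P)$ have join $j$. If $ex\in H_e$ for all $e\in J$, then $jx\in H_j$.
\end{lemma}
\begin{proof}
For $e\in J$ we have $e\le x^+$ and $x\inv ex=e$. Hence $j\le x^+$ and $j\le x\inv jx$. Conjugation by $x$ is a bijection from the set of idempotents below $j$ to the set of idempotents below $x\inv jx$. By finiteness, $x\inv jx=j$.
\end{proof}

Let $\pi:P\to M$ be a surjective homomorphism of inverse monoids that is injective on idempotents. We identify $E(P)$ with $E(M)$. Each $Z_e=e\pi\inv$ is a subgroup of $H_e$, and $s\pi=t\pi$ if and only if $t=zs$ for some $z\in Z_{s^+}$. So $M$ is determined by the \emph{kernel} $Z=\bigcup_e Z_e$, and we write $M=P/Z$. The possible kernels are the inverse subsemigroups that contain $E(P)$, centralize $E(P)$, and are closed under the maps $z\mapsto s\inv zs$ for $s\in P$ \cite[\S2]{KS}.

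\begin{defi}
We call $\pi$ a \emph{central extension}, and $M$ a \emph{central quotient} of $P$, if for each idempotent $e$, every element of $Z_e$ commutes with every element of $ePe$.
\end{defi}

In this case the groups $Z_e$ are abelian. By \cite[Thm.~1.1]{KS}, the definition says exactly that the congruence induced by $\pi$ is central in the sense of universal algebra.

\section{Conjugacy $\cfn$ and the conjugator monoid}
\label{Sec:conj}

The inner automorphism group of a group $G$ is a central quotient of $G$. For a semigroup $S$, we need a substitute for $G$.

Let $\mathcal G(S)$ be the set of triples $(a,ag,hag)$ with $g,h\in S^1$ and $a\in D_{gh}$. We view a triple $(a,ag,b)$ as an arrow from $a$ to $b$, and compose arrows by
\[
(a,ag,b)(b,bg',c)=(a,agg',c)\,.
\]
The identities $agg'=(ag)g'=g(bg')$ show that the product does not depend on the choice of $g$ and $g'$. It lies in $\mathcal G(S)$ by Proposition~\ref{Prp:basic}(2), and it is clearly associative. The arrows $(a,a,a)$ are identities. If $a\in D_{gh}$ and $b=hag$, then $(a,ag,b)$ has the inverse $(b,bh,a)$. Thus $\mathcal G(S)$ is a groupoid whose components are the $\cfn$-classes. It is a subgroupoid of the Sch\"utzenberger category of A.~Costa and B.~Steinberg \cite{CS}.

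A set $U$ of arrows is a \emph{bisection} if no two of its members have the same source or the same target. As in any groupoid, the bisections form an inverse monoid under multiplication of subsets. Its idempotents are the sets $1_D=\{(a,a,a):a\in D\}$ with $D\subseteq S$, and its natural order is inclusion. Deleting middle coordinates turns $U$ into a partial bijection $\overline U$ of $S$. The map $U\mapsto\overline U$ is a homomorphism that is injective on idempotents.

For $g,h\in S^1$, consider the bisection
\[
[g,h]=\{(a,ag,hag):a\in D_{gh}\}\,.
\]
We have $\overline{[g,h]}=\phi_{g,h}$, $[g,h]\inv=[h,g]$, $[p,1]=1_{D_p}$, and
\begin{equation}\label{Eq:comp}
[g,h][g',h']\subseteq[gg',h'h]\,.
\end{equation}

\begin{defi}
The \emph{conjugator monoid} $\Conj(S)$ is the inverse monoid generated by the bisections $[g,h]$.
\end{defi}

By \eqref{Eq:comp}, every element of $\Conj(S)$ is contained in some $[g,h]$. If $G$ is a nontrivial group, then $\Conj(G)$ is isomorphic to $G$ with a zero adjoined.

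\begin{lemma}\label{Lem:quasi}
If $D$ is the domain of an element of $\Inn(S)$, then $DS^1\cap S^1D\subseteq D$.
\end{lemma}
\begin{proof}
We use induction on the number of generators in a product, the empty product being trivial. Let $D$ be the domain of $\phi_{g,h}\psi$, and let $c=as=tb$ with $a,b\in D$ and $s,t\in S^1$. Then $ghc=ghas=c$ and $cgh=tbgh=c$, so $c\in D_{gh}$. Moreover,
\[
hcg=(hag)(hsg)=(htg)(hbg)\,,
\]
and $hag$, $hbg$ lie in the domain of $\psi$. By induction, so does $hcg$. Hence $c\in D$.
\end{proof}

\begin{theorem}\label{Thm:conj}
For every semigroup $S$, the inverse monoid $\Conj(S)$ has meets, and the map $\Conj(S)\to\Inn(S)$; $U\mapsto\overline U$ is a central extension. If $S$ is finite, then so is $\Conj(S)$. If $S$ is periodic, then so is every subgroup of $\Conj(S)$.
\end{theorem}
\begin{proof}
Let $U\in\Conj(S)$, say $U\subseteq[g,h]$. Suppose that $(a,ag,hag)\in U$ is an identity arrow. Then $ag=a$ and $ha=hag=a$, and therefore $ga=gha=a$ and $ah=agh=a$. Thus $a\in D_g\cap D_h$. Conversely, an arrow of $U$ with source in $D_g\cap D_h$ is an identity. So the set of identity arrows of $U$ is
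\[
UU\inv[g,1][h,1]\,.
\]
This set belongs to $\Conj(S)$, and it is the greatest idempotent below $U$. Hence $\Conj(S)$ has meets.

The map $U\mapsto\overline U$ is onto $\Inn(S)$ and injective on idempotents. Let $V\in\Conj(S)$ be such that $\overline V$ is the identity map on $D$, and choose $z,z'\in S^1$ with $V\subseteq[z,z']$. The arrows of $V$ are the triples $(a,az,a)$ with $a\in D$, and
\begin{equation}\label{Eq:central}
az=za\qquad\text{for all }a\in D\,.
\end{equation}
Let $U=1_DU1_D\subseteq[g,h]$. An arrow $(a,ag,b)$ of $U$ contributes $(a,azg,b)$ to $VU$ and $(a,agz,b)$ to $UV$, and these products have no other arrows. Since $a,b\in D$ and $ag=gb$, Lemma~\ref{Lem:quasi} gives $ag\in D$. Applying \eqref{Eq:central} to $a$ and to $ag$, we get $azg=zag=agz$. Thus $VU=UV$, and the extension is central.

The finite case is clear. Suppose that $S$ is periodic and that $U\subseteq[g,h]$ lies in a subgroup. Choose $0<k<l$ with $g^k=g^l$ and $h^k=h^l$. Then $U^k$ and $U^l$ are subsets of the bisection $[g^k,h^k]$ with the same set of sources, so they are equal.
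\end{proof}

\section{The inverse monoids of the form $\Inn(S)$}
\label{Sec:realize}

We now prove the converse of Theorem~\ref{Thm:conj}, beginning with a way to recognize $\Conj(S)$.

\begin{lemma}\label{Lem:recognize}
Let $S$ be a monoid and $P$ an inverse submonoid such that:
\begin{enumerate}
\item[\textup{(a)}] for every $p\in S$ there is $e\in E(P)$ with $D_p=eSe$;
\item[\textup{(b)}] if $u,v\in S$ satisfy $uvu=u$, $vuv=v$ and $uv\in P$, then $u,v\in P$.
\end{enumerate}
Then $s\mapsto[s,s\inv]$ is an isomorphism of $P$ onto $\Conj(S)$. The kernel of the induced map $P\to\Inn(S)$ consists of the elements $z\in H_e$, $e\in E(P)$, that commute with every element of $eSe$.
\end{lemma}
\begin{proof}
The set of sources of $[s,s\inv]$ is $s^+Ss^+=sSs\inv$. If $a\in stS(st)\inv$, then $a\in sSs\inv$ and $s\inv as\in tSt\inv$, because $s\inv st=tt\inv s\inv st$. Together with \eqref{Eq:comp}, this shows that our map is a homomorphism. It is injective, since $s^+$ is the identity element of $s^+Ss^+$, and the arrow of $[s,s\inv]$ with source $s^+$ is $(s^+,s,s\inv s)$.

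Let $g,h\in S$, and write $D_{gh}=eSe$ as in (a). Put $u=eg$ and $v=he$. Since $e\in D_{gh}$, we have $uv=e$, and so $uvu=u$ and $vuv=v$. By (b), $u\in P$ and $v=u\inv$. For $a\in eSe$ we have $ag=au$ and $hag=u\inv au$. Hence $[g,h]=[u,u\inv]$, and the map is onto.

Finally, let $z\in P$ and $e=z^+$. The map $\phi_{z,z\inv}$ is idempotent if and only if $z\inv az=a$ for all $a\in eSe$. The case $a=e$ says that $z\in H_e$, and the last assertion follows.
\end{proof}

\begin{theorem}\label{Thm:realize}
Let $\pi:P\to M$ be a central extension in which $P$ has meets. Then there are a monoid $S$ and isomorphisms $P\cong\Conj(S)$ and $M\cong\Inn(S)$ under which $\pi$ becomes the map $U\mapsto\overline U$. If $P$ is finite, then $S$ can be chosen with at most $|P|(|M|+1)$ elements.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lem:recognize}, it suffices to embed $P$ in a monoid $S$ that satisfies (a), (b) and
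\begin{enumerate}
\item[(c)] for $e\in E(P)$, an element $z\in H_e$ of $P$ commutes with all of $eSe$ if and only if $z\in Z_e$.
\end{enumerate}

Let $F=\{0\}$ if $P$ has a zero, and $F=E(P)$ otherwise. By Lemma~\ref{Lem:join}, for every idempotent $e$ that is not a zero of $P$, there is $f\in F$ with $e\not\le f$. Let $A$ be the free commutative monoid, written additively with identity $\oo$, on the symbols
\[
\langle m,f\rangle\qquad(m\in M,\ f\in F,\ m\inv m\not\le f)\,.
\]
When $m\inv m\le f$, we put $\langle m,f\rangle=\oo$. This inequality is preserved when $m$ is multiplied on the left. Therefore
\[
s\langle m,f\rangle=\langle(s\pi)m,f\rangle
\]
defines a left action of $P$ on $A$ by endomorphisms. Let $A_e$ be the submonoid generated by the $\langle m,f\rangle$ with $m^+=e$. Then $sA_e\subseteq A_{ses\inv}$, and $e$ acts trivially on $A_e$.

We use a restricted form of Billhardt's $\lambda$-semidirect product \cite[\S5.3]{Lawson}:
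\[
S=\{(\xi,s):s\in P,\ \xi\in A_{s^+}\}\,,\qquad(\xi,s)(\eta,t)=\big((st)^+\xi+s\eta,\ st\big)\,.
\]
Since $s(tu)^+=(stu)^+s$, both ways of multiplying $(\xi,s)$, $(\eta,t)$ and $(\zeta,u)$ give
\[
\big((stu)^+\xi+(stu)^+s\eta+st\zeta,\ stu\big)\,.
\]
So $S$ is a monoid, and we identify $P$ with the submonoid of pairs $(\oo,s)$.

\medskip
\noindent\emph{Proof of \textup{(a)}.} Let $p=(\xi,s)$. Let $e$ be the product of $\fix(s)$ and the idempotents $mfm\inv$, where $\langle m,f\rangle$ runs through the generators occurring in $\xi$. For such a generator and an idempotent $k\le s^+=m^+$, we have
\[
k\langle m,f\rangle=\oo\iff m\inv km\le f\iff k\le mfm\inv\,.
\]
Consequently, for every $k\in E(P)$,
\begin{equation}\label{Eq:fixed}
k\le s\text{ and }k\xi=\oo\iff k\le e\,.
\end{equation}
Let $a=(\eta,t)\in S$. The equation $st=t$ means that $t^+\le s$, and it implies $s\eta=st^+\eta=\eta$. Since $A$ is cancellative, $pa=a$ if and only if $t^+\le s$ and $t^+\xi=\oo$. Similarly, $ap=a$ if and only if $t\inv t\le s$ and $t\xi=\oo$, and the last condition is equivalent to $t\inv t\xi=\oo$. By \eqref{Eq:fixed},
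\[
D_p=\{(\eta,t)\in S:t\in ePe\}\,.
\]
The same formula, applied with $e$ in place of $p$, shows that this set is $D_e=eSe$.

\medskip
\noindent\emph{Proof of \textup{(b)}.} Let $u=(\xi,s)$ and $v=(\eta,t)$ be as in (b). Then $t=s\inv$, so $uv=(\xi+s\eta,s^+)$. As $uv\in P$, we get $\xi=s\eta=\oo$. Hence also $\eta=s\inv s\eta=\oo$.

\medskip
\noindent\emph{Proof of \textup{(c)}.} Let $z\in Z_e$ and $a=(\eta,t)\in eSe$. Then $z\eta=e\eta=\eta$ and $(tz)^+=t^+$, so $za=(\eta,zt)$ and $az=(\eta,tz)$. These are equal because $\pi$ is central. Now let $z\in H_e\setminus Z_e$. Then $e$ is not a zero, so there is $f\in F$ with $e\not\le f$. For $a=(\langle e,f\rangle,e)\in eSe$ we obtain
\begin{equation}\label{Eq:witness}
za=(\langle z\pi,f\rangle,z)\ne(\langle e,f\rangle,z)=az\,.
\end{equation}

It remains to treat finite $P$. In this case $P$ has a zero, $F=\{0\}$, and $\langle m,0\rangle=\oo$ only for $m=0$. In particular, $A_0=\{\oo\}$, and $0$ is a zero of $S$. Define the \emph{degree} of $(\xi,s)$ to be the number of generators in $\xi$, counted with multiplicity. If $st\ne0$, then no generator is killed in forming $(\xi,s)(\eta,t)$, so degrees add. Hence $0$ and the elements of degree at least $2$ form an ideal $I$.

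The Rees quotient $S/I$ contains $P$ and has at most $|P|(|M|+1)$ elements. An equation with a nonzero right-hand side holds in $S/I$ if and only if it holds in $S$, so (a) and (b) pass to $S/I$. So does (c), because the elements in \eqref{Eq:witness} have degree $1$.
\end{proof}

Theorems~\ref{Thm:conj} and \ref{Thm:realize} together give the main result.

\begin{theorem}\label{Thm:main}
Let $M$ be an inverse monoid.
\begin{enumerate}
\item[\textup{(1)}] $M\cong\Inn(S)$ for some semigroup $S$ if and only if $M$ is a central quotient of an inverse monoid with meets.
\item[\textup{(2)}] $M\cong\Inn(S)$ for some finite semigroup $S$ if and only if $M$ is a central quotient of a finite inverse monoid with meets.
\end{enumerate}
In both cases, $S$ can be taken to be a monoid.
\end{theorem}

\begin{cor}\label{Cor:meets}
Every inverse monoid with meets is of the form $\Inn(S)$. This applies to all groups with a zero adjoined, all semilattices with identity, and all finite inverse monoids with trivial subgroups.
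\end{cor}
\begin{proof}
Only the last class needs comment. There, by Lemma~\ref{Lem:count}, the join of the idempotents below an element $x$ is again below $x$.
\end{proof}

The criterion also yields obstructions.

\begin{cor}\label{Cor:abelian}
Let $e,f$ be idempotents of $\Inn(S)$ that have a join $j$. Then the group $\{s\in H_j:e\le s,\ f\le s\}$ is abelian.
\end{cor}
\begin{proof}
Lift two elements of this group to $x,y\in\Conj(S)$, and put $w=xyx\inv y\inv\in H_j$. The elements $ex=xe$ and $ey=ye$ lie in the abelian group $Z_e$, so $ew=e$. Likewise $fw=f$. By Lemma~\ref{Lem:join}, $w=j$.
\end{proof}

\begin{example}\label{Exm:diamond}
Let $L=\{1,e,f,0\}$ be the semilattice with identity $1$ and $ef=0$. For a group $G$, let $M_G=G\cup\{e,f,0\}$, where $G$ acts trivially on $e,f,0$ from both sides. This is a Clifford monoid, and it has meets only when $G$ is trivial.

If $G$ is abelian, then $M_G$ is a central quotient of the Rees quotient $(G\times L)/(G\times\{0\})$. The latter has meets, since $0$ is the only idempotent below any of its nonidempotent elements. If $G$ is not abelian, then Corollary~\ref{Cor:abelian} applies with $e\vee f=1$. Thus $M_G$ is of the form $\Inn(S)$ if and only if $G$ is abelian. Taking $G$ nonabelian of order $6$, we obtain an inverse monoid with zero, of order $9$, that does not occur.
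\end{example}

\section{The finite inverse monoids of the form $\Inn(S)$}
\label{Sec:finite}

Theorem~\ref{Thm:main} gives no bound on the size of the central extension. Nevertheless, both of its conditions can be tested.

\begin{theorem}\label{Thm:decide}
There are algorithms that, given the multiplication table of a finite inverse monoid $M$, decide
\begin{enumerate}
\item[\textup{(1)}] whether $M\cong\Inn(S)$ for some semigroup $S$;
\item[\textup{(2)}] whether $M\cong\Inn(S)$ for some finite semigroup $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=|M|$; we may assume $n\ge2$. We describe central extensions by factor sets, following \cite{Lausch}. Given a central extension $P\to M$, choose a preimage $\hat s$ of each $s\in M$, with $\hat e=e$ for idempotents. Define homomorphisms $\alpha_{s,e}$ and elements $c(s,t)$ by
\[
\alpha_{s,e}:Z_e\to Z_{ses\inv};\ z\mapsto\hat sz\hat s\inv\,,\qquad\hat s\,\hat t=c(s,t)\,\widehat{st}\,,\quad c(s,t)\in Z_{(st)^+}\,.
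\]
Each element of $P$ is uniquely of the form $z\hat s$ with $z\in Z_{s^+}$, and
\begin{equation}\label{Eq:factor}
z\hat s\cdot z'\hat t=(z\alpha_{(st)^+,s^+})\,(z'\alpha_{s,t^+})\,c(s,t)\ \widehat{st}\,.
\end{equation}

By a \emph{system} we mean any family of abelian groups $Z_e$, homomorphisms $\alpha_{s,e}:Z_e\to Z_{ses\inv}$ and elements $c(s,t)\in Z_{(st)^+}$. Formula \eqref{Eq:factor} then defines a multiplication on the formal products $z\hat s$. Call the system \emph{good} if the result is an inverse monoid with meets and $z\hat s\mapsto s$ is a central extension. Since $M$ is finite, the good systems are the models of a single many-sorted first-order sentence, computable from $M$. By Theorem~\ref{Thm:main}, we must decide whether a good system exists, and whether a finite one exists.

We first bound the number of generators. Let $P\to M$ be a central extension with meets. Let $Z'_e$ be generated by those elements $\hat u\,c(s,t)\,\hat u\inv$, $s,t,u\in M$, that lie in $Z_e$. By centrality, conjugation by $\hat v\hat u$ is the same as conjugation by $\widehat{vu}$. So the maps $\alpha_{s,e}$ respect the subgroups $Z'_e$, and the elements $z\hat s$ with $z\in Z'_{s^+}$ form a submonoid of $P$. It is closed under inversion, because $\hat s\inv=\widehat{s\inv}\,c(s,s\inv)\inv$. It contains $E(P)$, and therefore has meets. Hence we need only consider systems in which each group is generated by $k=n^3$ elements.

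For (1), run two procedures in parallel, in the manner of McKinsey \cite{McKinsey}. The first enumerates the systems of finitely generated groups, given by integer matrices and vectors, and tests each one for goodness. The test is effective, because such a system is interpreted in Presburger arithmetic, which is decidable. The second searches for a formal proof that there is no good system. By the preceding paragraph and the completeness theorem, exactly one of the two procedures succeeds.

For (2), let $\Pi$ be the set of primes $p\le n$. Suppose that $P\to M$ is a finite central extension with meets. Let $N_e$ consist of the elements of $Z_e$ whose order has no divisor in $\Pi$. Then $N=\bigcup_eN_e$ is a kernel, and $P/N\to M$ is a central extension.

We claim that $P/N$ has meets. Let $x\in P$. The idempotents below the image of $x$ in $P/N$ form the set $J=\{e:ex\in N_e\}$. Let $j$ be the join of $J$, so that $jx\in H_j$ by Lemma~\ref{Lem:count}. Put $m=\prod_e|N_e|$. For $e\in J$ we have $e(jx)^m=(ex)^m=e$, so $(jx)^m=j$ by Lemma~\ref{Lem:join}. Since $m$ is coprime to the order of every subgroup of $M$, we get $jx\in Z_j$, and then $jx\in N_j$. Thus $j\in J$, proving the claim.

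We may therefore assume that each $Z_e$ is a finite abelian $\Pi$-group with $k$ generators. Let $R=\prod_{p\in\Pi}\Z_p$, where $\Z_p$ is the ring of $p$-adic integers. The groups in question are precisely the quotients $R^k/R^kB$, where $B$ is a $k\times k$ matrix over $R$ whose determinant is not a zero divisor. Homomorphisms between them are $R$-linear, and so are induced by matrices. By quantifying over the entries of the matrices and vectors involved, we can express the existence of a finite good system as a first-order sentence about the ring $R$.

The first-order theory of $\Z_p$ is decidable, uniformly in $p$, by the theorem of Ax--Kochen and Ershov \cite{AK}. The theory of a finite direct product reduces effectively to the theories of its factors \cite{FV}. So the truth of our sentence is decidable.
\end{proof}

The two problems in Theorem~\ref{Thm:decide} are different. To show this, we use commutators that do not depend on any choice of preimages.

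\begin{lemma}\label{Lem:kappa}
Let $Q\to M$ be a central extension, and let $s,t\in M$ have preimages $\hat s,\hat t$. Then $\kappa(s,t)=\hat s\,\hat t\,\hat s\inv\hat t\inv$ depends only on $s$ and $t$. If $s'\le s$ and $t'\le t$, then $\kappa(s',t')\le\kappa(s,t)$.
\end{lemma}
\begin{proof}
Replacing $\hat s$ by $z\hat s$, with $z\in Z_{s^+}$, conjugates the factor $\hat s\,\hat t\,\hat s\inv\in s^+Qs^+$ by $z$, and so changes nothing. The same argument applies to $\hat t$ and the factor $\hat t\,\hat s\inv\hat t\inv$. For the last statement, choose preimages of $s'$ and $t'$ below $\hat s$ and $\hat t$.
\end{proof}

\begin{theorem}\label{Thm:infinite}
There is a finite inverse monoid that is isomorphic to $\Inn(S)$ for some semigroup $S$, but not for any periodic semigroup $S$. In particular, $S$ cannot be taken finite.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the integral Heisenberg group, generated by $x$ and $y$, with $c=xyx\inv y\inv$ central. Write $g\mapsto\bar g$ for the map $\Gamma\to\Gamma/\langle c\rangle=\Z^2$, where $\bar x=(1,0)$ and $\bar y=(0,1)$. Let $\delta$ be the injective endomorphism of $\Gamma$ with $x\delta=x$ and $y\delta=y^2$. It sends $c$ to $c^2$ and induces an injective endomorphism $\bar\delta$ of $\Z^2$. Put
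\[
\Omega_0=\{0,1\}\times\{0,1\}\,,\qquad\Omega=\{0,1\}\times\{0,1,2\}\,.
\]
Take eight \emph{sheets} $\sigma$, each having a \emph{color} and a \emph{type} in $\{1,2\}$, with two sheets for each combination of color and type. Let $\delta_\sigma=\delta$ if $\sigma$ has color $2$ and type $2$, and let $\delta_\sigma$ be the identity otherwise.

We consider two kinds of partial bijections of the set of pairs $(\sigma,v)$, where $\sigma$ is a sheet and $v\in\Gamma$.
\begin{itemize}
\item Let $\sigma,\sigma'$ have the same type, let $g\in\Gamma$, and let $Y$ and $Y+\bar g$ be subsets of $\Omega$. The \emph{lower map} $L(\sigma,Y,g,\sigma')$ sends $(\sigma,v)$ to $(\sigma',vg)$ whenever $\bar v\in Y$.
\item Let $i$ be a color, let $g\in\Gamma$, and let $Y$ and $Y+\bar g$ be subsets of $\Omega_0$. The \emph{upper map} $U(i,Y,g)$ is the union of the maps $L(\sigma,Y\bar\delta_\sigma,g\delta_\sigma,\sigma)$ over the four sheets $\sigma$ of color $i$.
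\end{itemize}
A product of upper maps is upper, and a product with a lower factor is lower; the empty map is of both kinds. Both kinds are closed under inversion. So these maps and the identity form an inverse monoid $P$. Any element of $P$ that fixes a point is idempotent, and hence $P$ has meets.

Let $Z$ consist of the identity and all the maps
\[
L(\sigma,Y,c^k,\sigma)\,,\qquad U(1,Y,c^{2k})\,,\qquad U(2,Y,c^k)\qquad(k\in\Z)\,.
\]
Since $c$ is central, $Z$ contains and centralizes $E(P)$, and it is closed under products, inversion and conjugation. An element $z\in Z$ acts by the same power of $c$ on any two sheets of equal type that meet its domain. Hence $z$ commutes with every element of $z^+Pz^+$. Thus $M=P/Z$ is a central quotient of $P$, and it is clearly finite. By Theorem~\ref{Thm:main}, $M$ is of the form $\Inn(S)$.

Suppose that $S$ can be taken periodic. By Theorem~\ref{Thm:conj}, there is a central extension $Q\to M$ such that $Q$ has meets and periodic subgroups. From now on, the groups $H_e$ and $Z_e$ are those of $Q$. Let $1_\sigma$, $d_\sigma$ and $e_\sigma$ be the lower idempotents on $\sigma$ given by
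\[
Y=\Omega\,,\qquad Y=\{(0,0),(0,1)\}\,,\qquad Y=\{(0,0)\}\,,
\]
respectively, and let $j_i=U(i,\{(0,0)\},1)$. Let $s_\sigma,t_\sigma\in M$ be the images of the lower maps from $\sigma$ to itself given by $g=x$ and $g=y$, each with $Y$ as large as possible. Define $s^{(i)},t^{(i)}\in M$ in the same way from the upper maps of color $i$.

By following points around a unit square, we see that
\[
z_\sigma:=\kappa(s_\sigma,t_\sigma)\in Z_{d_\sigma}\qquad\text{and}\qquad\gamma_i:=\kappa(s^{(i)},t^{(i)})\in H_{j_i}\,,
\]
and that $\gamma_i$ lies over the image of $U(i,\{(0,0)\},c)$ in $M$. For $i=1$ this image has order $2$. Hence \emph{$\gamma_1$ has even order}.

Put $w_\sigma=e_\sigma z_\sigma\in Z_{e_\sigma}$. If $\sigma$ and $\sigma'$ have the same type, choose an element of $Q$ lying over the image of $L(\sigma,\Omega,1,\sigma')$. By Lemma~\ref{Lem:kappa}, conjugation by this element carries $w_\sigma$ to $w_{\sigma'}$. So the order of $w_\sigma$ depends only on the type $\tau$ of $\sigma$; call it $n_\tau$.

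We claim that if $\sigma$ has color $i$, then
\begin{equation}\label{Eq:restrict}
e_\sigma\gamma_i=\begin{cases}w_\sigma^2&\text{if }\delta_\sigma=\delta\,,\\ w_\sigma&\text{otherwise.}\end{cases}
\end{equation}
The idempotent $1_\sigma$ commutes with $s^{(i)}$ and $t^{(i)}$. It therefore commutes with their preimages, because commuting with $1_\sigma$ can be expressed as an equation between idempotents. Hence
\[
e_\sigma\gamma_i=1_\sigma\gamma_i=\kappa(1_\sigma s^{(i)},1_\sigma t^{(i)})\,.
\]
We always have $1_\sigma s^{(i)}\le s_\sigma$. If $\delta_\sigma$ is the identity, then also $1_\sigma t^{(i)}\le t_\sigma$, and Lemma~\ref{Lem:kappa} gives \eqref{Eq:restrict}. Otherwise $1_\sigma t^{(i)}\le t_\sigma^2$, so $e_\sigma\gamma_i=e_\sigma\kappa(s_\sigma,t_\sigma^2)$. In this case, let $\hat s,\hat t$ be preimages of $s_\sigma,t_\sigma$, and put $u=\hat td_\sigma$. Then $u\in d_\sigma Qd_\sigma$ and $u^+=e_\sigma$. By centrality, $\hat tz_\sigma\hat t\inv=uz_\sigma u\inv=z_\sigma u^+=w_\sigma$. Therefore
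\[
w_\sigma^2=z_\sigma\hat tz_\sigma\hat t\inv=\hat s\,\hat t\,(\hat s\inv\hat t\inv\hat t\,\hat s)\,\hat t\,\hat s\inv\hat t^{-2}\le\kappa(s_\sigma,t_\sigma^2)\,,
\]
and \eqref{Eq:restrict} follows.

Finally, let $\sigma,\sigma'$ be the two sheets of color $i$ and a given type. An idempotent whose domain meets both sheets is upper of color $i$, or is the identity. Thus $e_\sigma\vee e_{\sigma'}=j_i$. By Lemma~\ref{Lem:join}, the order of $\gamma_i$ is the least common multiple of the orders of $e_\sigma\gamma_i$ and $e_{\sigma'}\gamma_i$. Applying \eqref{Eq:restrict} to each of the two types, we find that
\[
\operatorname{ord}(\gamma_1)=n_1=n_2\qquad\text{and}\qquad\operatorname{ord}(\gamma_2)=n_1=n_2/\gcd(2,n_2)\,.
\]
So $n_2$ is odd, and $\gamma_1$ has odd order. This is a contradiction.
\end{proof}

\section{Partial inner automorphisms and the extension property}
\label{Sec:extension}

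Let $S$ be a subsemigroup of $T$. For $p\in S^1$, put $D_p(T)=\{t\in T:pt=t=tp\}$, where an adjoined identity of $S$ acts trivially on $T$. By Proposition~\ref{Prp:basic} applied to $T$, each $\phi_{g,h}\in\Inn(S)$ extends to an isomorphism $D_{gh}(T)\to D_{hg}(T)$. We now construct a semigroup $T$ in which nothing else extends.

\begin{theorem}\label{Thm:rigid}
Let $S$ be a semigroup and let $p\in S^1$. There is a semigroup $T\supseteq S$ with the following property: for every $q\in S^1$ and every isomorphism $\theta:D_p(T)\to D_q(T)$, there are $g,h\in S^1$ such that the restriction of $\theta$ to $D_p(S)$ is contained in $\phi_{g,h}$. If $S$ is finite, then $T$ can be chosen finite. If $S$ is a monoid, then $T$ is a monoid with the same identity.
\end{theorem}
\begin{proof}
Define equivalence relations on $S^1$ by
\[
u\sim_ru'\iff up^i=u'p^j\,,\qquad v\sim_lv'\iff p^iv=p^jv'\,,\qquad w\equiv w'\iff p^iwp^j=p^kw'p^l\,,
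\]
in each case for some nonnegative exponents. Let $G$ be a group with $|G|>|S|$, and let $W$ be a well-ordered set with $|W|=|S^1|$. Make $C=G\cup W$ into a monoid, in which the product on $W$ is the maximum and $G$ acts trivially on $W$ from both sides. The idempotents of $C$ form the well-ordered chain $\{1\}\cup W$, so every automorphism of $C$ fixes each of them. Choose a map $c:S^1\to\{1\}\cup W$ such that $c(1)=1$, and such that $c(w)=c(w')$ if and only if $w\equiv w'$.

Let $N$ be the set of triples $(u,\gamma,v)\in S^1\times C\times S^1$, where $u$ is read modulo $\sim_r$ and $v$ modulo $\sim_l$. Extend the multiplication of $S$ to the disjoint union $T=S\cup N$ by
\begin{gather*}
(u,\gamma,v)(u',\gamma',v')=(u,\gamma\,c(vu')\,\gamma',v')\,,\\
s(u,\gamma,v)=(su,\gamma,v)\,,\qquad(u,\gamma,v)s=(u,\gamma,vs)\,.
\end{gather*}
These products are well defined and associative, and $N$ is an ideal. The last two statements of the theorem are clear.

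Let $\theta:D_p(T)\to D_q(T)$ be an isomorphism. The element $x=(1,1,1)$ is an idempotent of $D_p(T)$, and
\[
xD_p(T)x=xTx=\{(1,\gamma,1):\gamma\in C\}\cong C\,.
\]
The image under $\theta$ of the group of units of $xTx$ is a group $K$ with more elements than $S$. So $K$ meets the ideal $N$, and hence lies in $N$. Let $y=x\theta=(h,\gamma_0,g)$ be its identity. Every element of $K$ has the form $(h,\gamma,g)$ with $\gamma=\gamma_0\,c(gh)\,\gamma$. If $\gamma_0$ or $c(gh)$ were in $W$, all these elements would be idempotent, which is impossible. Hence $c(gh)=1$, and $\gamma_0$ is the identity of $G$. It follows that
\[
yD_q(T)y=yTy=\{(h,\gamma,g):\gamma\in C\}\cong C\,.
\]
So $\theta$ induces an automorphism of $C$, and therefore
\begin{equation}\label{Eq:labels}
(1,c(w),1)\theta=(h,c(w),g)\qquad\text{for all }w\in S^1\,.
\end{equation}

Since $gh\equiv1$, some $p^ighp^j$ is a power of $p$. Replacing $g$ by $p^ig$ and $h$ by $hp^j$ does not change $y$. So we may assume that $gh$ is a power of $p$, and then $D_p(S)\subseteq D_{gh}(S)$.

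Let $a\in D_p(S)$ and $b=hag$. From $qy=y=yq$ we get $qh\sim_rh$ and $gq\sim_lg$. Hence $qha=ha$ and $agq=ag$, so $b\in D_q(T)$. Put $a'=b\theta\inv$. Suppose that $a'=(u,\gamma,v)\in N$. Then
\[
a'=(u,\gamma,1)\,x\,(1,1,v)\,,
\]
with all three factors in $D_p(T)$. Applying $\theta$ gives $b\in TyT\subseteq N$, which is false. Thus $a'\in D_p(S)$. By \eqref{Eq:labels},
\[
(h,c(a'),g)=(xa'x)\theta=yby=(h,c(gbh),g)=(h,c(a),g)\,.
\]
So $a'\equiv a$. As both elements lie in $D_p(S)$, they are equal. Therefore $a\theta=hag=a\phi_{g,h}$.
\end{proof}

\begin{cor}\label{Cor:extension}
Let $S$ be a semigroup.
\begin{enumerate}
\item[\textup{(1)}] A partial automorphism $\phi$ of $S$ is a restriction of an element of $\Inn(S)$ if and only if there are $p,q\in S^1$ such that, for every semigroup $T\supseteq S$, the map $\phi$ extends to an isomorphism $D_p(T)\to D_q(T)$.
\item[\textup{(2)}] Elements $a,b\in S$ satisfy $a\cfn b$ if and only if there are $p,q\in S^1$ such that, for every semigroup $T\supseteq S$, some isomorphism $D_p(T)\to D_q(T)$ sends $a$ to $b$.
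\item[\textup{(3)}] If $S$ is a monoid, then an automorphism of $S$ is conjugation by a unit if and only if it extends to an automorphism of every monoid containing $S$ as a submonoid.
\end{enumerate}
If $S$ is finite, then in each statement it suffices to consider finite semigroups or monoids containing $S$.
\end{cor}
\begin{proof}
For necessity in (1) and (2), choose $g,h$ with $\phi\subseteq\phi_{g,h}$, respectively $a\phi_{g,h}=b$, and take $p=gh$ and $q=hg$. Sufficiency follows from Theorem~\ref{Thm:rigid}. In (3), necessity is clear. For sufficiency, apply the theorem with $p=q=1$. The automorphism is then $a\mapsto hag$ with $gh=1$, and $hg=1$ because $1$ is fixed.
\end{proof}

\begin{rem}\label{Rem:out}
For a monoid $S$, part (3) identifies the group of units of $\Inn(S)$ with the normal subgroup of $\Aut(S)$ formed by the automorphisms that extend to all larger monoids. The quotient of $\Aut(S)$ by this subgroup is thus the natural outer automorphism group $\Out(S)$.

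For the symmetric inverse monoid on any set, including one with six points, $\Out(S)$ is trivial. This is the classical fact that all its automorphisms are induced by permutations. Indeed, an automorphism permutes the idempotents $e_x$ of rank $1$, and it is determined by this permutation, since $xs=y$ if and only if $e_xse_y\ne0$.
\end{rem}

\section{The partial inner automorphism monoid of a residually finite semigroup}
\label{Sec:rf}

G.~Baumslag \cite{Baumslag} proved that residual finiteness passes from a finitely generated group to its automorphism group. Problem~7.3 of \cite{ABKKMM} asks whether it passes from a finitely generated semigroup $S$ to $\Inn(S)$. It does not. The counterexample builds on the calculation for left zero semigroups in \cite[Rem.~3.10]{ABKKMM}.

\begin{theorem}\label{Thm:rf}
The monoid $S=\langle a,e\mid ea=e,\ e^2=e\rangle$ is residually finite, but $\Inn(S)$ is not.
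\end{theorem}
\begin{proof}
Every element of $S$ is of the form $a^n$ or $z_n=a^ne$, with $n\ge0$. The representation
\[
a^n\mapsto\begin{pmatrix}1&n\\0&1\end{pmatrix}\,,\qquad z_n\mapsto\begin{pmatrix}0&n\\0&1\end{pmatrix}
\]
is therefore faithful. Reducing modulo integers shows that $S$ is residually finite.

Each $z_n$ is a left zero, so $D_{z_n}=\{z_n\}$. Also $D_{a^n}=\varnothing$ for $n>0$, and $gh=1$ only if $g=h=1$. Hence $\Inn(S)$ consists of the identity, the empty map, and the maps $\varepsilon_{mn}=\phi_{z_m,z_n}:z_m\mapsto z_n$. A homomorphism to a finite semigroup identifies $\varepsilon_{mm}$ with $\varepsilon_{nn}$ for some $m\ne n$. It then identifies $\varepsilon_{00}=\varepsilon_{0m}\varepsilon_{mm}\varepsilon_{m0}$ with $\varepsilon_{0m}\varepsilon_{nn}\varepsilon_{m0}=\varnothing$. So no finite quotient separates $\varepsilon_{00}$ from $\varnothing$.
\end{proof}

Part of Baumslag's theorem does survive, even without finite generation.

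\begin{prop}\label{Prp:rf}
If $S$ is residually finite, then every subgroup of $\Inn(S)$ is residually finite, and $\Inn(S)$ contains no copy of the bicyclic monoid.
\end{prop}
\begin{proof}
Let $\nu$ be a homomorphism from $S$ onto a finite semigroup, and let $\phi\in\Inn(S)$ map $D$ onto $D'$. Both $\phi$ and $\phi\inv$ are given by formulas $a\mapsto hag$, so $\phi$ induces a bijection $D\nu\to D'\nu$. In particular, a subgroup whose elements have domain $D$ acts on each of the finite sets $D\nu$, and these actions separate its elements.

A copy of the bicyclic monoid would provide $\phi$ with $D'\subsetneq D$. Then $D'\nu=D\nu$ for every $\nu$, by counting. On the other hand, $D'$ is the domain of a product of maps $\phi_{g,h}$. It is therefore the solution set in $S$ of finitely many equations $uXv=u'Xv'$ with coefficients in $S^1$. An element $a\in D\setminus D'$ violates one of these equations, and still violates it under a suitable $\nu$. Then $a\nu\notin D'\nu$, a contradiction.
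\end{proof}

\section{Problems}
\label{Sec:problems}

The monoids constructed in Theorem~\ref{Thm:realize} are in general not regular.

\begin{que}
Which inverse monoids are isomorphic to $\Inn(S)$ for a regular semigroup $S$? Which for an inverse semigroup $S$?
\end{que}

The algorithms of Theorem~\ref{Thm:decide} rely on general decision procedures, and we have made no attempt to make them efficient.

\begin{que}
Determine the computational complexity of the two problems in Theorem~\ref{Thm:decide}. What is the least order of an inverse monoid for which their answers differ?
\end{que}

Proposition~\ref{Prp:rf} shows that residual finiteness of $S$ still restricts $\Inn(S)$.

\begin{que}
Which inverse monoids are isomorphic to $\Inn(S)$ for a finitely generated residually finite semigroup $S$?
\end{que}

\begin{thebibliography}{99}

\bibitem{ABKKMM}
J. Ara\'ujo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro, and V. Mercier,
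The inverse monoid of partial inner automorphisms of a semigroup,
arXiv:2605.00041, 2026.

\bibitem{AK}
J. Ax and S. Kochen,
Diophantine problems over local fields II. A complete set of axioms for $p$-adic number theory,
\emph{Amer. J. Math.} \textbf{87} (1965), 631--648.

\bibitem{Baer}
R. Baer,
Groups with preassigned central and central quotient group,
\emph{Trans. Amer. Math. Soc.} \textbf{44} (1938), 387--412.

\bibitem{Baumslag}
G. Baumslag,
Automorphism groups of residually finite groups,
\emph{J. London Math. Soc.} \textbf{38} (1963), 117--118.

\bibitem{Bergman}
G. M. Bergman,
An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange,
\emph{Publ. Mat.} \textbf{56} (2012), 91--126.

\bibitem{CS}
A. Costa and B. Steinberg,
The Sch\"utzenberger category of a semigroup,
\emph{Semigroup Forum} \textbf{91} (2015), 543--559.

\bibitem{Domanov}
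O. I. Domanov,
Semigroups of all partial automorphisms of universal algebras (Russian),
\emph{Izv. Vys\v{s}. U\v{c}ebn. Zaved. Matematika} (1971), no.~8, 52--58.

\bibitem{FV}
S. Feferman and R. L. Vaught,
The first order properties of products of algebraic systems,
\emph{Fund. Math.} \textbf{47} (1959), 57--103.

\bibitem{FF}
F. Fournier-Facio,
An improved characterisation of inner automorphisms of groups,
arXiv:2604.05728, 2026.

\bibitem{HPS}
P. Hofstra, J. Parker, and P. J. Scott,
Isotropy of algebraic theories,
\emph{Electron. Notes Theor. Comput. Sci.} \textbf{341} (2018), 201--217.

\bibitem{Isaacs}
I. M. Isaacs,
Derived subgroups and centers of capable groups,
\emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 2853--2859.

\bibitem{JJSS}
R. Jajcay, T. Jajcayov\'a, N. Szak\'acs, and M. B. Szendrei,
Inverse monoids of partial graph automorphisms,
\emph{J. Algebraic Combin.} \textbf{53} (2021), 829--849.

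\bibitem{KS}
M. Kinyon and D. Stanovsk\'y,
Abelianness and centrality in inverse semigroups,
arXiv:2209.13805.

\bibitem{Ko18}
J. Konieczny,
A new definition of conjugacy for semigroups,
\emph{J. Algebra Appl.} \textbf{17} (2018), 1850032.

\bibitem{Lausch}
H. Lausch,
Cohomology of inverse semigroups,
\emph{J. Algebra} \textbf{35} (1975), 273--303.

\bibitem{Lawson}
M. V. Lawson,
\emph{Inverse Semigroups: The Theory of Partial Symmetries},
World Scientific, River Edge, NJ, 1998.

\bibitem{Leech}
J. Leech,
Inverse monoids with a natural semilattice ordering,
\emph{Proc. London Math. Soc. (3)} \textbf{70} (1995), 146--182.

\bibitem{McKinsey}
J. C. C. McKinsey,
The decision problem for some classes of sentences without quantifiers,
\emph{J. Symbolic Logic} \textbf{8} (1943), 61--76.

\bibitem{Pettet}
M. R. Pettet,
On inner automorphisms of finite groups,
\emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 87--90.

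\bibitem{Preston}
G. B. Preston,
A note on representations of inverse semigroups,
\emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 1144--1147.

\bibitem{Schupp}
P. E. Schupp,
A characterization of inner automorphisms,
\emph{Proc. Amer. Math. Soc.} \textbf{101} (1987), 226--228.

\end{thebibliography}
\end{document}
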